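# Exact weight of the central peak in quantum percolation with double exchange

Claude

*Autonomous unpublished manuscript*

We determine the weight of the zero-energy peak in the density of states of the classical double-exchange model on the infinite site percolation cluster of the cubic lattice. At every finite field it equals the monomer fraction of a maximum matching, which is $12q^9-21q^{10}+O(q^{11})$ at vacancy concentration $q$. For ordered spins the weight is strictly larger, by a factor that diverges as $q\to0$.

PACS numbers: 71.23.An, 64.60.ah, 75.47.Lx

---

Percolative descriptions of the CMR manganites lead to carriers that move on a random cluster, with a hopping amplitude coupled to localised spins by double exchange [1]. Weiße and Fehske [2] computed the density of states of this model numerically. They found a peak at $E=0$ whose weight appeared insensitive to spin disorder, and a chequerboard structure of the states in the band centre.

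For ordered spins, finitely supported eigenstates produce this peak and a dense set of others [3–5]. For *independent* generic hopping amplitudes on a bipartite graph, the zero modes are counted by the monomers of a maximum matching [6]. This count has been studied numerically on diluted lattices [7], and small vacancy patterns give lower bounds for it [8]. For uniform hopping there can be additional, fragile zero modes [9]. The matching rule does not apply directly to double exchange, where all amplitudes derive from one spin per site. It is in fact false on the complete bipartite graph $K_{3,3}$, where a perfect matching exists but at least two zero modes survive for every spin configuration. We show that it is nevertheless exact on the diluted cubic lattice, and we evaluate it at weak dilution.

The Hamiltonian is
$$H=\sum_{\langle kl\rangle}\big[t_{kl}\,c_k^\dagger c_l+\mathrm{H.c.}\big],$$
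$$t_{kl}=\cos\tfrac{\theta_k}{2}\cos\tfrac{\theta_l}{2}\,e^{-i(\phi_k-\phi_l)/2}+\sin\tfrac{\theta_k}{2}\sin\tfrac{\theta_l}{2}\,e^{i(\phi_k-\phi_l)/2}.\tag{1}$$
For a subgraph $G$ of $\mathbb Z^3$ we write $H(G)$ for the one-particle matrix and $A(G)$ for the adjacency matrix. A matching is a set of disjoint bonds. For finite $G$, let $\nu(G)$ be the maximal size of a matching, and let $m(G)=|G|-2\nu(G)$ be the number of sites, or monomers, that a maximum matching leaves uncovered. A leaf is a site of degree one.

A realisation is obtained by occupying sites independently with probability $p=1-q$, where $p_c<p<1$. Let $V$ be the occupied set, $C$ its infinite cluster and $\rho=\mathbb P(0\in C)$. The spins are independent of $V$ and of each other, with density proportional to $e^{\lambda\cos\theta}$ on the sphere. At $\lambda=\infty$ they are aligned, and $H$ is gauge equivalent to $A$. The density of states $\mu$ is the mean spectral measure of $H(C)$ at the origin, given $0\in C$. The weight of the central peak is $W(p,\lambda)=\mu(\{0\})$. With $\Lambda_L=[-L,L]^3\cap\mathbb Z^3$ and $C_L=C\cap\Lambda_L$, our results are the following.

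**(A)** *For every finite subgraph $G$ of $\mathbb Z^3$ and almost every spin configuration,* $\dim\ker H(G)=m(G)$.

**(B)** *For $0\le\lambda<\infty$ the only atom of $\mu$ is at $E=0$, and*
$$W(p,\lambda)=M(p):=\lim_{L\to\infty}\frac{\mathbb E\,m(C_L)}{\mathbb E|C_L|}>0 .$$

**(C)** *For ordered spins,* $W(p,\infty)\ge M(p)+2\cdot7^{-3}p^{324}q^{19}$.

**(D)** *As $q\to0$,*
$$M(p)=12q^9-21q^{10}+O(q^{11}),\qquad W(p,\infty)\ge6q^8-O(q^9).$$

Thus the insensitivity seen in Ref. [2] is exact among finite fields, but it does not extend to $\lambda=\infty$. At weak dilution, arbitrarily small spin disorder leaves at most a fraction $2q+O(q^2)$ of the peak.

We begin with (A), for which we first compute the generic rank on an arbitrary finite bipartite graph. Let $G_e$ and $G_o$ be the even and odd sites. Let $T$ and $B$ be the $G_e\times G_o$ blocks of $H(G)$ and $A(G)$, so that $\operatorname{rank}H(G)=2\operatorname{rank}T$. Put $\gamma_k=\cos(\theta_k/2)e^{i\phi_k/2}$ and $\zeta_k=\tan(\theta_k/2)e^{-i\phi_k}$. Then
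$$t_{kl}=\bar\gamma_k\gamma_l\zeta_l\,(w_k+w_l),$$
where $w_k=\bar\zeta_k$ on even sites and $w_l=1/\zeta_l$ on odd sites. Almost surely the prefactors do not vanish, and $T$ has the rank of
$$\big((w_k+w_l)B_{kl}\big)=U\operatorname{diag}(w)\,U',\qquad U=\begin{pmatrix}\mathbb 1&B\end{pmatrix},\quad U'=\begin{pmatrix}B\\ \mathbb 1\end{pmatrix}.$$

By the Cauchy–Binet formula, an $n\times n$ minor of this matrix is a sum over sets $K$ of $n$ sites. Each term is the monomial $\prod_{k\in K}w_k$ times a minor of $U$ and a minor of $U'$. The monomials are distinct, and a nonzero polynomial vanishes only on a null set. Hence $\operatorname{rank}T$ is almost surely the largest size of a set $K$ that labels both independent columns of $U$ and independent rows of $U'$. This reduction for sums of rank-one matrices is due to Lovász [10].

By Edmonds' matroid intersection theorem [11], that largest size is $\min_F[r_1(F)+r_2(F^c)]$. Here $F$ runs over sets of sites, $r_1(F)$ is the rank of the columns of $U$ in $F$, and $r_2(F^c)$ is the rank of the rows of $U'$ outside $F$. Write $F=I\cup(G_o\setminus J)$ with $I\subset G_e$ and $J\subset G_o$. Let $B'$ be $B$ with the rows $I$ and the columns $J$ deleted. Eliminating the unit vectors gives $r_1(F)=|I|+\operatorname{rank}B'$ and $r_2(F^c)=|J|+\operatorname{rank}B'$. With $S=I\cup J$ we obtain, almost surely,
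$$\operatorname{rank}T=\min_{S\subset G}\big[\,|S|+\operatorname{rank}A(G-S)\,\big].\tag{2}$$

The cubic lattice enters through the inequality
$$\operatorname{rank}A(G)\ge\nu(G)\quad\text{for every finite subgraph }G\text{ of }\mathbb Z^3,\tag{3}$$
which we prove by induction on $|G|$. Isolated sites may be discarded. We use the standard fact that deleting a leaf together with its neighbour lowers $\operatorname{rank}A$ by two and $\nu$ by one.

Suppose that some site $v$ has degree one or two, and let $G'$ be $G$ without $v$ and its neighbours. Deleting the second neighbour, if there is one, cannot raise the rank and makes $v$ a leaf. Hence $\operatorname{rank}A(G)\ge\operatorname{rank}A(G')+2$. Every bond outside $G'$ meets a neighbour of $v$, so $\nu(G)\le\nu(G')+2$, and the induction closes.

Otherwise all degrees are at least three, and $G$ has at least $3|G|/2$ bonds. Some lattice direction $e$ then carries at least $|G|/2\ge\nu(G)$ bonds $\{k,k+e\}$. Take the submatrix of $A(G)$ with rows $k$ and columns $k'+e$, both labelled by these bonds. An entry can be nonzero only if $k'=k$ or $k'\cdot e<k\cdot e$, and the diagonal entries equal one. The submatrix is therefore triangular and invertible, as in the monotone labelling method of Ref. [12]. This proves (3).

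By (3), every term in (2) is at least $|S|+\nu(G-S)\ge\nu(G)$. Conversely, a nonzero $n\times n$ minor of $T$ contains a matching of size $n$. So $\operatorname{rank}T=\nu(G)$, which is (A).

To pass to the infinite cluster we use the usual boundary counting argument (cf. Ref. [5]). Fix $E$. Let $\mathcal K$ be the eigenspace of $H(C)$ at $E$, let $P$ be its projector, and let $\mathcal K_L$ be the subspace of $\mathcal K$ supported in $\Lambda_{L-1}$. An eigenvector of $H(C_L)$ at $E$ lies in $\mathcal K_L$ if it vanishes on the outermost layer of $\Lambda_L$. A vector in $1_{\Lambda_L}\mathcal K$ lies in $\mathcal K_L$ if it vanishes on the two outermost layers. Therefore
$$\dim\ker(H(C_L)-E)=\dim\mathcal K_L+O(L^2),$$
$$\dim\mathcal K_L\le\operatorname{tr}(1_{\Lambda_L}P)\le\dim(1_{\Lambda_L}\mathcal K)\le\dim\mathcal K_L+O(L^2).\tag{4}$$
Translation invariance now gives, for all $\lambda\le\infty$,
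$$\rho\,\mu(\{E\})=\lim_{L\to\infty}|\Lambda_L|^{-1}\,\mathbb E\dim\ker(H(C_L)-E).\tag{5}$$

For finite $\lambda$, (A) and (5) yield $W=M$. For $E\ne0$, the determinant of $H(C_L)-E$ is real analytic in the angles. It is nonzero for the Néel configuration, where $H=0$, and hence nonzero almost surely. Thus $\mu(\{E\})=0$.

The positivity of $M$ and statement (C) follow from local patterns. Prescribe $n$ vacancies in $\Lambda_2$ and occupy all other sites of $\Lambda_3$. With probability at least $\rho$, an infinite occupied path outside $\Lambda_3$ starts next to this cube, and this event is independent of the interior. So the pattern occurs, with the surface of the cube in $C$, with probability at least $\rho\,p^{343-n}q^n$.

Nine vacancies turn $(1,0,0)$ and $(0,1,0)$ into leaves attached to the origin, which is joined to the surface along the third axis. One of the two leaves must be a monomer. Using the disjoint translates of the cube by $7\mathbb Z^3$, we get $M>0$, which completes (B).

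For (C), take the plaquette $\Pi=\{-1,0\}^2\times\{0\}$ and the sites $u=(0,0,1)$ and $v=(1,0,1)$. Make every site outside $\Pi\cup\{u\}$ that is adjacent to $\Pi$ or to $v$ vacant. These are 19 sites, and $u$ is joined to the surface along the third axis. The site $v$ is a leaf, so deleting $u$ and $v$ changes neither $\dim\ker A$ nor $m$. It leaves $\Pi$ as an isolated four-cycle, which has two zero modes and no monomer. Every bipartite graph satisfies $\dim\ker A\ge m$. Hence $\dim\ker A(C_L)-m(C_L)$ is at least twice the number of translates of this pattern by $7\mathbb Z^3$ that lie in $\Lambda_L$ and are attached to $C$. Equation (5) gives (C).

We turn to weak dilution. Let $X$ consist of the isolated occupied sites and, for each occupied site, of all leaves attached to it except the lexicographically first. We shall show that these obvious monomers account for almost all of the weight:
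$$\rho M(p)=\mathbb P(0\in X\cap C)+O(q^{11}).\tag{6}$$
A site with $\ell$ leaves forces at least $\ell-1$ monomers among them, so $m(C_L)\ge|X\cap C_L|-O(L^2)$. This is the lower bound.

The upper bound must control the sublattice imbalance in regions of every size and shape. As in the Imry–Ma argument for random fields [13], the imbalance competes with a surface term. We compare the two by smoothing and solving a Poisson equation, a device familiar from optimal matching problems [14]. The proof has four steps.

(i) Let $V'=V\setminus X$, and let $N(S)$ be the set of all lattice neighbours of $S$, occupied or not. Call a finite set $S\subset V'$ on one sublattice *deficient* if $|N(S)\cap V'|<|S|$. We claim that
$$N(S)\text{ contains at least 11 vacancies whenever }S\text{ is deficient.}\tag{7}$$

We may take $S$ minimal. If some $x\in S$ had a neighbour in $X$, then $x$ would also have a leaf in $V'$, and $S\setminus\{x\}$ would be deficient. Thus $|N(S)\cap V|<|S|$. A single site with this property is isolated, and a pair of non-isolated sites with it consists of two leaves on the same site. Both cases are excluded in $V'$, so $|S|\ge3$.

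The Loomis–Whitney inequality bounds $|S|^2$ by the product of the sizes of the three coordinate projections of $S$. Hence the projection $\pi$ along some direction $e$ satisfies $|\pi S|\ge3$. The set $N(S)$ contains $S+e$. On each line parallel to $e$, the lowest point of $N(S)$ is not in $S+e$. It follows that $|N(S)|-|S|\ge|\pi N(S)|$.

The set $\pi N(S)$ contains three distinct five-point crosses, centred at points of $\pi S$. Two crosses share at most two points. If all three pairs share two, the centres are three corners of a unit square and the crosses have a common point. In either case their union has at least 10 points. So $N(S)$ contains at least $|N(S)|-|S|+1\ge11$ vacancies, proving (7).

(ii) Let $D=\mathbb Z^3\setminus V'$. Put $\chi=1$ on odd sites, $\chi=-1$ on even sites, and $h=\chi1_D$. We write $f(\Omega)=\sum_{x\in\Omega}f(x)$, and $\partial\Omega$ for the set of bonds with exactly one end in $\Omega$. Call a finite set $\Omega$ *closed* if it contains all six neighbours of each of its even sites. Counting bond ends shows that a closed set has $\chi(\Omega)=|\partial\Omega|/6$. Its excess of even over odd sites of $V'$ is therefore
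$$\Phi(\Omega):=-\chi(\Omega\cap V')=h(\Omega)-\tfrac16|\partial\Omega|.\tag{8}$$
Let $\Phi_L$ be the maximum of $\Phi$ over closed subsets of $\Lambda_{L+1}$, and let $\Phi_L'$ be the same quantity with the sublattices exchanged.

By the Hall–Ore formula [15], the number of even monomers of $C_L$ is the maximum of $|S|-|N(S)\cap C_L|$ over sets $S$ of even sites of $C_L$. For such a set put $S'=S\setminus X$. Then $|N(S)\cap C_L|\ge|N(S')\cap V'|-O(L^2)$, and $S'\cup N(S')$ is closed with excess $|S'|-|N(S')\cap V'|$. Treating the odd sites in the same way, we find
$$m(C_L)\le|X\cap C_L|+\Phi_L+\Phi_L'+O(L^2).$$
The two maxima are handled identically, so (6) will follow from
$$\limsup_{L\to\infty}\,\mathbb E\,\Phi_L/|\Lambda_L|=O(q^{11}).\tag{9}$$

(iii) Let $\Omega$ be a maximiser with the smallest $|\partial\Omega|$. Let $r\ge1260$ be an integer, to be fixed below independently of $q$ and $L$. Call $x$ *regular* if $x+\Lambda_{5r}$ lies in $\Lambda_L$ and contains at most 10 vacancies. Suppose that $x$ is regular and that $1_\Omega$ is not constant on $x+\Lambda_r$. We claim that, for each $j$ with $r<j\le2r$, the surface of the cube $Q=x+\Lambda_j$ contains a bond of $\partial\Omega$. If it does not, then this connected surface lies entirely outside or entirely inside $\Omega$.

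In the first case $\Omega\cap Q$ and $\Omega\setminus Q$ are both closed. The even sites of $\Omega\cap Q\cap V'$ have all their neighbours in $\Omega\cap Q$, and by (7) they do not form a deficient set. Hence $\Phi(\Omega\cap Q)\le0$, and $\Phi(\Omega\setminus Q)\ge\Phi(\Omega)$.

In the second case $\Omega\cup Q$ is closed. The odd sites of $(Q\setminus\Omega)\cap V'$ have all their neighbours in $Q\setminus\Omega$, and by (7) they do not form a deficient set. Hence $\Phi(\Omega\cup Q)\ge\Phi(\Omega)$.

Either replacement strictly reduces $|\partial\Omega|$, which contradicts the choice of $\Omega$. Thus $x+\Lambda_{2r}$ contains at least $r$ bonds of $\partial\Omega$.

Now let $\kappa$ be the uniform probability distribution on $\Lambda_r$. Then
$$h(\Omega)-(\kappa*h)(\Omega)=\sum_{x\in D}\chi(x)\,\big[1_\Omega(x)-(\kappa*1_\Omega)(x)\big].$$
Each term has modulus at most one, and it vanishes unless $1_\Omega$ is non-constant on $x+\Lambda_r$.

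A given bond lies in $x+\Lambda_{2r}$ for at most 70 regular sites $x\in D$. Indeed, all such sites lie in $x_0+\Lambda_{4r}$, where $x_0$ is any one of them. Each is equal or adjacent to one of the at most 10 vacancies in $x_0+\Lambda_{5r}$. The regular sites therefore contribute at most $70|\partial\Omega|/r\le|\partial\Omega|/18$, and
$$h(\Omega)\le(\kappa*h)(\Omega)+\tfrac1{18}|\partial\Omega|+I_L.\tag{10}$$
Here $I_L$ is the number of irregular sites in $\Lambda_{L+r+1}$. For fixed $r$, a union bound gives $\mathbb E I_L=O(q^{11}L^3+L^2)$.

(iv) Let $q'=\mathbb P(0\in D)$. Every site of $X$ has a vacant neighbour, so $q'\le7q$, and we may assume $q'\le1/3$. Write $h=q'\chi+\xi$, where $\xi$ has mean zero. Since $\kappa*\chi=c\chi$ with $|c|\le1$, the first part contributes at most $q'|\partial\Omega|/6\le|\partial\Omega|/18$ to $(\kappa*h)(\Omega)$.

In the second part we may replace $\xi$ by its restriction $\xi_L$ to $\Lambda_{L+r+1}$. Let $g$ be the Green function of the lattice Laplacian on $\mathbb Z^3$, and put $f=g*\kappa*\xi_L$, so that $-\Delta f=\kappa*\xi_L$. Let $Y_b$ be the difference of $f$ across the bond $b$. The discrete divergence theorem gives
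$$(\kappa*\xi)(\Omega)\le\sum_{b\in\partial\Omega}|Y_b|\le\tfrac1{18}|\partial\Omega|+\sum_b\big(|Y_b|-\tfrac1{18}\big)_+ ,$$
where the last sum runs over all bonds that meet $\Lambda_{L+1}$. The three surface terms together cancel the one in (8), and we are left with
$$\Phi_L\le I_L+\sum_b\big(|Y_b|-\tfrac1{18}\big)_+ .\tag{11}$$
The right-hand side no longer involves $\Omega$.

Each $Y_b$ has the form $\sum_y a_y(1_D(y)-q')$ with deterministic coefficients. By Parseval's identity,
$$\sum_y a_y^2\le\int_{[-\pi,\pi]^3}\frac{|\hat\kappa(k)|^2}{\sum_i(2-2\cos k_i)}\,\frac{d^3k}{(2\pi)^3}.$$
The inverse of the denominator is integrable in three dimensions. Moreover $|\hat\kappa|\le1$, and $\hat\kappa(k)\to0$ for $k\ne0$ as $r\to\infty$. By dominated convergence we can fix $r$ so that the integral is at most $\eta^2$, where $\eta=1/(198\cdot343)$.

The variable $1_D(y)$ depends only on the occupations in $y+\Lambda_3$. These variables are therefore independent within each of the 343 residue classes modulo $7\mathbb Z^3$. With $s_0=\ln(1/q')$ and $|s|\le s_0$ we have
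$$\ln\mathbb E\,e^{s(1_D(y)-q')}\le q'(e^s-1-s)\le q'e^{s_0}(s/s_0)^2=(s/s_0)^2 .$$
Take $\tau=198s_0$ and apply this with $s=\pm343\tau a_y=\pm s_0a_y/\eta$. Hölder's inequality over the 343 classes gives $\mathbb E\,e^{\pm\tau Y_b}\le e$. Since $\tau\ge1$,
$$\mathbb E\big(|Y_b|-\tfrac1{18}\big)_+\le\mathbb E\,e^{\tau(|Y_b|-1/18)}\le2e\cdot e^{-\tau/18}\le2e\,(7q)^{11}.$$
Inserting this into (11) proves (9), and hence (6).

It remains to evaluate the local term in (6). Let $\ell$ be the number of leaves attached to the origin. By translation invariance,
$$\mathbb P(0\in X\cap C)=\mathbb E\big[(\ell-1)_+;\,0\in C\big].$$
Three leaves require at least 11 vacancies by the count in step (i), so we may replace $(\ell-1)_+$ by $\binom\ell2$ with an error $O(q^{11})$. Among the 15 pairs of neighbours of the origin, 12 are perpendicular and 3 are opposite. To be leaves, a perpendicular pair needs nine vacancies and an opposite pair needs ten.

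Given such a pattern, choose an axis $e$ normal to a coordinate plane containing the pair. The origin belongs to $C$ if the site $e$ is occupied and $2e$ lies in an infinite cluster of the parallel plane through $2e$. None of these sites is constrained by the pattern, and by the Peierls estimate this route fails with probability $O(q)$. The route through $-e$ is independent of it. So the origin is in $C$ with conditional probability $1-O(q^2)$. The same argument gives $\rho=p\,(1-O(q^2))$. Equation (6) becomes
$$M(p)=p^2\,(12q^9+3q^{10})+O(q^{11})=12q^9-21q^{10}+O(q^{11}).$$

For ordered spins, let $a$ and $b$ be opposite corners of an occupied plaquette, and let their eight neighbours outside the plaquette be vacant. Then $\delta_a-\delta_b$ is a zero mode, of the kind found by Kirkpatrick and Eggarter [3]. The neighbours of $a$ determine $b$, so distinct modes of this type have disjoint supports. There are six plaquette diagonals per site. The two routes just described, started from a third corner, attach the plaquette to $C$ with conditional probability $1-O(q^2)$. By (5),
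$$\rho\,W(p,\infty)\ge6p^4q^8\,(1-O(q^2)),$$
which completes the proof of (D).

Result (A) also settles the chequerboard structure of the zero modes. On a finite graph, some zero mode is nonzero at $k$ exactly when deleting $k$ leaves the rank of $T$ unchanged. Applying (A) to $G$ and $G-k$, this happens almost surely if and only if some maximum matching misses $k$. This is the support rule known for independent amplitudes [6,7]. By König's theorem [15], there is a set of $\nu(G)$ sites that meets every bond, and every maximum matching covers all of these sites. Hence each bond has an end at which *all* zero modes vanish.

The last statement extends to $C$. Let $P'$ project onto the closed span of the finitely supported zero modes. By (4), $\operatorname{tr}1_{\Lambda_L}(P-P')=O(L^2)$, so $P=P'$ almost surely by translation invariance. Any two finitely supported zero modes are zero modes of a common $C_L$. For finite $\lambda$ we therefore have, almost surely,
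$$\langle k|P|k\rangle\,\langle l|P|l\rangle=0\quad\text{on every bond }\langle kl\rangle\text{ of }C .$$
This property fails at $\lambda=\infty$. In the pattern used for (C), both $\delta_{(-1,0,0)}-\delta_{(0,-1,0)}$ and $\delta_0-\delta_{(-1,-1,0)}-\delta_v$ are zero modes of $A(C)$, and their supports are adjacent.

For ordered spins we have obtained only lower bounds on the weight. It remains open whether $6q^8$ is the true leading term, and how large the jump at $\lambda=\infty$ is close to $p_c$. The effect of this jump on the optical transitions into the central peak, observed in Ref. [2], is also left for future work.

---

[1] C. Zener, Phys. Rev. **82**, 403 (1951); P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955).

[2] A. Weiße and H. Fehske, *Numerical study of quantum percolation*, arXiv:cond-mat/0106247.

[3] S. Kirkpatrick and T. P. Eggarter, Phys. Rev. B **6**, 3598 (1972).

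[4] J. T. Chayes, L. Chayes, J. R. Franz, J. P. Sethna and S. A. Trugman, J. Phys. A **19**, L1173 (1986).

[5] I. Veselić, Math. Ann. **331**, 841 (2005), arXiv:math-ph/0405006.

[6] H. C. Longuet-Higgins, J. Chem. Phys. **18**, 265 (1950).

[7] R. Bhola, S. Biswas, M. M. Islam and K. Damle, Phys. Rev. X **12**, 021058 (2022), arXiv:2007.04974.

[8] S. Sanyal, K. Damle and O. I. Motrunich, Phys. Rev. Lett. **117**, 116806 (2016), arXiv:1602.09085.

[9] N. Weik *et al.*, *Graphene with vacancies: supernumerary zero modes*, arXiv:1603.00212.

[10] L. Lovász, Bol. Soc. Bras. Mat. **20**, 87 (1989).

[11] J. Edmonds, in *Combinatorial Structures and Their Applications* (Gordon and Breach, New York, 1970), p. 69.

[12] C. Bordenave, A. Sen and B. Virág, *Mean quantum percolation*, arXiv:1308.3755.

[13] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

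[14] S. G. Bobkov and M. Ledoux, Ann. Appl. Probab. **31**, 2567 (2021).

[15] L. Lovász and M. D. Plummer, *Matching Theory* (North-Holland, Amsterdam, 1986), Chap. 1.
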